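\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\jj}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\title{On Floquet bound states of Schr\"odinger equations\\ with localized forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
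We study a quantum particle in a Coulomb or compactly supported potential under a forcing $\eta(t)W(x)$, with $\eta$ a trigonometric polynomial and $W$ compactly supported. We prove complete ionization at every amplitude and frequency, with no symmetry or sign condition, when $W$ has only simple zeros in a domain without cavities and is cut off monotonically at its boundary. We also show that the condition on the zeros cannot be dropped: a monochromatic forcing with one double zero may fail to ionize the hydrogen atom.
\end{abstract}

\noindent\textbf{Key words.} Ionization, Floquet bound states, time-periodic Schr\"odinger equation, Titchmarsh convolution theorem, Carleman estimate

\smallskip
\noindent\textbf{AMS subject classifications.} 35B10, 35B40, 35B60, 35Q41, 81Q10

\section{Introduction}

This article applies an idea from Comech's work on solutions with compact spectrum \cite{Comech19,Comech21} to the problem of ionization by a time-periodic forcing of arbitrary size. The equation is
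\begin{equation}\label{eq}
\jj\p_t\psi=H\psi+\eta(t)W(x)\psi,
\qquad H=H_0+V(x),\qquad H_0=-\Delta-\frac{Z}{|x|},
\end{equation}
with $x\in\R^d$, $d\ge1$. Throughout, $Z\ge0$, and $Z=0$ unless $d=3$. The functions $V$ and $W$ are real, bounded, and compactly supported, and $\eta$ is a real trigonometric polynomial of period $T=2\pi/\omega$:
\[
\eta(t)=\sum_{0<|j|\le N}\eta_je^{-\jj j\omega t},\qquad \eta_N\ne0,\qquad\omega>0 .
\]

\begin{definition}
Equation \eqref{eq} exhibits \emph{complete ionization} if each solution $\psi\in C(\R,L^2(\R^d))$ satisfies
\[
\lim_{t\to\pm\infty}\int_{|x|<R}|\psi(x,t)|^2\,dx=0,\qquad\forall R>0 .
\]
A \emph{Floquet bound state} is a nonzero solution $\psi\in C(\R,L^2(\R^d))$ such that $e^{\jj\lambda t}\psi$ is $T$-periodic for some $\lambda\in\R$.
\end{definition}

Through the expansion $\psi=e^{-\jj\lambda t}\sum_{n\in\Z}\psi_n(x)e^{-\jj n\omega t}$, Floquet bound states correspond to nonzero solutions of
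\begin{equation}\label{system}
(H-\lambda-n\omega)\psi_n=-W\sum_j\eta_j\psi_{n-j},
\qquad \psi_n\in H^2(\R^d),\qquad\sum_{n\in\Z}\norm{\psi_n}^2<\infty .
\end{equation}

For a weak forcing, the decay of a bound state is governed by the Fermi golden rule \cite{SW}. Much less is known beyond perturbation theory. Costin, Costin, Lebowitz, and Rokhlenko \cite{CCLR} proved that a one-dimensional $\delta$-well is ionized when its strength is modulated by any nonconstant trigonometric polynomial. They proposed to extend the analysis to \eqref{eq} with $Z=0$ and with general compactly supported $V$ and $W$. The obstacle is to decide whether \eqref{system} has nonzero solutions. Costin, Costin, and Lebowitz \cite{CCL} gave a criterion for ionization, and verified it when $N=1$ and both $V$ and $W$ are multiples of the characteristic function of one compact set. Costin, Lebowitz, and Tanveer \cite{CLT} proved complete ionization of the hydrogen atom when $N=1$ and $W$ is radial, has a smooth and strictly positive profile on a closed ball, and vanishes outside. Their proof is a WKB analysis of an infinite system of ordinary differential equations. They point out that \eqref{system} is overdetermined, so that in general no solutions are expected. As far as we know, it has remained open whether ionization holds for variable profiles $W$ without symmetry or sign, and whether it can fail for a bounded, compactly supported $W\ne0$.

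We answer both questions. Complete ionization holds for all $Z$, $V$, and $\eta$ as above if $W$ is the product of a function with only simple zeros and a monotone cutoff, sharp or smooth, of a domain without cavities; see Theorems~\ref{thm-main} and~\ref{thm-ion}. On the other hand, for each frequency $\omega$ the hydrogen atom has a Floquet bound state under a forcing $2\eps\cos(\omega t)W(x)$, with $W$ radial, $W\asymp|x|^2$ in a ball, and $W=0$ outside; see Theorem~\ref{thm-example}. Thus the theorem of \cite{CLT} becomes false if the profile is allowed to vanish at a single point.

\medskip

We mention that Floquet bound states were known in other settings: for a $\delta$-well modulated with infinitely many harmonics \cite{CCLR}, for a harmonic forcing by $\delta$-functions \cite{RCL}, and for integrable potentials, which have neither compact support nor finitely many harmonics \cite{MSW}.

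The idea which we take from \cite{Comech19,Comech21} is to follow the upper edge of the time spectrum of a solution. A differential operator with time-independent coefficients cannot raise this edge. By the Titchmarsh convolution theorem, multiplication by a time-dependent potential must raise it. The resulting local information is then spread by unique continuation. In those papers, the boundedness of the spectrum is a hypothesis. Here it has to be proved, so there are two tasks:
\begin{enumerate}\itshape
\item Show that the spectrum of a Floquet bound state is bounded from above.
\item Show that a solution of \eqref{system} with such a spectrum vanishes.
\end{enumerate}
For the first task, we continue the high-frequency part of $\psi$ to large imaginary times, chosen as in the Wiman--Valiron method \cite{Hayman}. (Complex time was used for a one-dimensional dipole model in \cite{CLS}.) There the solution has frequencies near a large value $\nu\omega$, and the forcing has a large amplitude $A$. A Carleman estimate gives $A\gtrsim\nu^2$, while the reality of $W$ bounds the kinetic energy by $O(\nu)$. The solution is therefore confined to regions of width at least $\nu^{-1/2}$ in which $|W|\lesssim1/\nu$. Such regions exist only near multiple zeros of $W$.

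\begin{remark}
We do not classify the profiles with multiple zeros, and we do not treat forcings which are not of the product form $\eta(t)W(x)$.
\end{remark}

Section~\ref{sect-tools} contains the Titchmarsh argument and two inequalities. In Section~\ref{sect-ion} we show that the high harmonics decay superexponentially (Theorem~\ref{thm-reg}), exclude Floquet bound states (Theorem~\ref{thm-main}), and deduce ionization (Theorem~\ref{thm-ion}). The non-ionizing forcing is constructed in Appendix~\ref{sect-example}.

\section{Titchmarsh argument and Carleman estimate}\label{sect-tools}

We begin with the second task. For a discrete spectrum, the Titchmarsh theorem for partial convolution used in \cite{Comech21} reduces to the fact that the top harmonic of a product is the product of the top harmonics.

\begin{lemma}\label{lem-titchmarsh}
Let $\Omega\subset\R^d$ be open and nonempty, with $W\ne0$ almost everywhere in $\Omega$ and $W=0$ outside $\Omega$. If $(\psi_n)$ solves \eqref{system} and $\psi_n=0$ for all large $n$, then $\psi_n=0$ for all $n\in\Z$.
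\end{lemma}

\begin{proof}
Suppose that some $\psi_m$ does not vanish in $\Omega$, and take the largest such $m$. Equation \eqref{system} with $n=m+N$ gives $\eta_NW\psi_m=0$ in $\Omega$, a contradiction. So all $\psi_n$ vanish in $\Omega$, and then $(H-\lambda-n\omega)\psi_n=0$ in $\R^d$. By unique continuation, $\psi_n=0$.
\end{proof}

The next lemma is the classical Carleman estimate \cite[Chapter VIII]{Hormander}. We give the proof because we need to allow a large complex potential.

\begin{lemma}\label{lem-carleman}
Let $\mathcal O\subset\R^d$ be open and bounded, and let $\rho\in C^\infty(\R^d,\R)$ satisfy $\nabla\rho\ne0$ on $\overline{\mathcal O}$. There are $\gamma,\tau_0,c_0,C>0$ such that, with $\phi=e^{-\gamma\rho}$,
\[
\tau^{3/2}\norm{e^{\tau\phi}u}\le C\norm{e^{\tau\phi}(H+q)u}
\]
for all $\tau\ge\tau_0$, all $u\in H^2$ with compact support in $\mathcal O$, and all complex-valued $q$ with $\norm{q}_{W^{1,\infty}(\mathcal O)}\le c_0\tau^2$.
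\end{lemma}

\begin{proof}
Let $z=e^{\tau\phi}u$ and $Y^2=\tau^3\norm{z}^2+\tau\norm{\nabla z}^2$. We have $e^{\tau\phi}(-\Delta)u=Sz+Dz$, where
\[
S=-\Delta-\tau^2|\nabla\phi|^2,\qquad D=\tau(2\nabla\phi\cdot\nabla+\Delta\phi).
\]
Integration by parts gives
\begin{align*}
2\Re\langle Sz,Dz\rangle&=\int\big(4\tau\phi''(\nabla z,\nabla\bar z)+4\tau^3\phi''(\nabla\phi,\nabla\phi)|z|^2-\tau|z|^2\Delta^2\phi\big),\\
\Re\langle Sz,\phi z\rangle&=\int\big(\phi|\nabla z|^2-\tau^2\phi|\nabla\phi|^2|z|^2-\tfrac12|z|^2\Delta\phi\big).
\end{align*}
Since $\phi''=\phi(\gamma^2\nabla\rho\otimes\nabla\rho-\gamma\rho'')$, we have $\phi''\ge-C_1\gamma\phi$ and $\phi''(\nabla\phi,\nabla\phi)\ge(c\gamma^4-C\gamma^3)\phi^3$, with constants independent of $\gamma$. Add the second identity, multiplied by $(4C_1+1)\gamma\tau$, to the first one. Fixing $\gamma$ large and then taking $\tau$ large, we get
\[
2\Re\langle Sz,Dz\rangle\ge cY^2-C\tau\norm{z}\norm{Sz}.
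\]
Now let $S_1=S+\Re q$ and $D_1=D+\jj\Im q$. Replacing $S,D$ by $S_1,D_1$ changes the left-hand side by at most $C\norm{\nabla q}_\infty(\tau\norm{z}^2+\norm{z}\norm{\nabla z})\le Cc_0Y^2$, and the right-hand side by at most $Cc_0Y^2$. Hence, for small $c_0$ and large $\tau$,
\[
\norm{(S_1+D_1)z}^2\ge\norm{S_1z}^2+\tfrac c2Y^2-C\tau\norm{z}\norm{S_1z}\ge\tfrac c4Y^2 .
\]
Finally, Hardy's inequality gives $\norm{(H+\Delta)z}\le C\norm{z}_{H^1}\le C\tau^{-1/2}Y$, so this term is absorbed.
\end{proof}

\begin{lemma}\label{lem-layer}
Let $m\ge0$ be a $W^{1,1}$ function on a circle, or a compactly supported one on $\R^d$. Let $F$ be a real Lipschitz function and $X$ a $C^1$ vector field such that $F^2+X\cdot\nabla F\ge c>0$ almost everywhere on $\supp m$. Then
\[
\int_{|F|\le\kappa}m\le C\kappa\int\big(m+|\nabla m|\big),\qquad 0<\kappa\le1,
\]
where $C$ depends only on $c$ and on the $C^1$ norm of $X$ on $\supp m$.
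\end{lemma}

\begin{proof}
On $\supp m$ we have $c\kappa^2/(F^2+\kappa^2)\le\kappa^2+\kappa X\cdot\nabla\arctan(F/\kappa)$. Multiply by $m$ and integrate by parts.
\end{proof}

\section{Ionization by a forcing with simple zeros}\label{sect-ion}

\begin{assumption}\label{ass-domain}
$W=0$ outside a bounded nonempty set $\Omega=\{\rho>0\}$, where $\rho\in C^\infty(\R^d,\R)$ and $\nabla\rho\ne0$ on $\{\rho=0\}$. The set $\R^d\setminus\overline\Omega$ has no bounded components.
\end{assumption}

\begin{assumption}\label{ass-zeros}
In $\Omega$,
\[
W(x)=w(x)\,\mu(\rho(x)).
\]
Here $\mu$ is Lipschitz and nondecreasing on $[0,\infty)$ and positive on $(0,\infty)$. The function $w:\R^d\to\R$ is Lipschitz, and near each of its zeros in $\overline\Omega$ it is $C^1$ with $\nabla w\ne0$.
\end{assumption}

\begin{example}
With $\mu\equiv1$, any Lipschitz profile which is positive on $\overline\Omega$ is allowed. This includes the forcings of \cite{CLT}. More generally, by Sard's theorem, the admissible $w$ contain an open dense subset of $C^1(\overline\Omega)$.
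\end{example}

\begin{example}
The choice $\rho=1-|x|^2/R^2$, $\mu(r)=e^{-1/r}$, $w=x_1$ gives a dipole field, cut off smoothly at an arbitrary distance $R$.
\end{example}

We will use two known properties of $H_0$. Let $B$ be a ball centered at the origin and $1_B$ its characteristic function. Let $\mathcal E$ consist of $0$ and the eigenvalues of $H_0$.
\begin{itemize}
\item[(A)] The compact operator $1_B(H_0-E)^{-1}1_B$ extends norm-continuously from $\Im E>0$ to $E\in\R\setminus\mathcal E$. Its norm is $O(|E|^{-1/2})$ as $|E|\to\infty$ with $0\le\Im E\le1$. See \cite{Agmon} for $Z=0$, and \cite{Jensen,CLT} for $Z>0$.
\item[(B)] Let $E>0$, and let $(H_0-E)u=g$ with $g\in L^2$ supported in $B$. Suppose that either $u\in L^2$, or $u=(H_0-E-\jj0)^{-1}g$ and $\Im\langle g,u\rangle=0$. Then $u=0$ outside $B$. This is Rellich's lemma, obtained by separation of variables.
\end{itemize}

\subsection{Regularity}

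Shifting the index $n$ in \eqref{system}, we may assume that $-\omega<\lambda\le0$. The first assertion below goes back to \cite{CCL,CLT}.

\begin{theorem}\label{thm-reg}
Let Assumption~\ref{ass-domain} hold, and let $(\psi_n)$ solve \eqref{system} with $-\omega<\lambda\le0$. Then
\[
\supp\psi_n\subset\overline\Omega,\qquad\norm{\psi_n}_{H^2}\le C^nn^{-n/(2N)},\qquad\forall n\ge1 .
\]
\end{theorem}

\begin{proof}
For $n\ge1$ we have $\lambda+n\omega>0$, so $\psi_n$ has compact support by (B). Outside $\overline\Omega$ it solves $(H-\lambda-n\omega)\psi_n=0$, and so it vanishes there by unique continuation.

Apply Lemma~\ref{lem-carleman} in a ball containing $\overline\Omega$, with $x_1$ in place of $\rho$, with $q=0$, and with $\tau=m$ a large integer. For $m/2\le n\le2m$, the numbers $\alpha_n=\norm{e^{m\phi}\psi_n}$ satisfy
\[
m^{3/2}\alpha_n\le Cm\alpha_n+C\max_{|j|\le N}\alpha_{n-j},
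\qquad\text{hence}\qquad
\alpha_n\le m^{-1}\max_{|j|\le N}\alpha_{n-j}.
\]
Starting from $n=m$, we iterate this $\lfloor m/(2N)\rfloor$ times and then use $\alpha_n\le Ce^{Cm}$. This gives the bound in $L^2$. The bound in $H^2$ follows from \eqref{system}.
\end{proof}

\subsection{Reduction to a spectrum bounded from above}

We come to the main result.

\begin{theorem}\label{thm-main}
Under Assumptions~\ref{ass-domain} and~\ref{ass-zeros}, equation \eqref{eq} has no Floquet bound states.
\end{theorem}

\begin{proof}
Let $(\psi_n)$ solve \eqref{system}, with $-\omega<\lambda\le0$. The zeros of $w$ in $\Omega$ form a null set. By Lemma~\ref{lem-titchmarsh}, it suffices to show that $\psi_n=0$ for all large $n$. Assume that this is false.

We write $\T=\R/T\Z$, with the normalized measure. For a function $v(x,t)$, we denote by $\norm{v}$ its norm in $L^2(\R^d\times\T)$, and by $\norm{v(t)}$ the norm in $L^2(\R^d)$.

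\medskip\noindent\emph{Step 1: choice of the imaginary time.}
Let
\[
\Lambda(s)=\frac12\log\sum_{n\ge1}e^{2ns}\norm{\psi_n}^2,\qquad s\in\R .
\]
This function is smooth and convex, and $\Lambda'\ge1$. As $s\to+\infty$, Theorem~\ref{thm-reg} gives $\Lambda(s)=O(e^{2Ns})$, while our assumption gives $\Lambda'(s)\to\infty$ and $\Lambda(s)/s\to\infty$.

Let $p=3N$. For $\theta>0$, let $s$ be a point where $\Lambda(s)-\theta e^{ps}$ attains its maximum over $\R$, and set
\[
\nu=\Lambda'(s)=\theta pe^{ps},\qquad A=e^{Ns}.
\]
Let $\theta\to0$ along a sequence. Since $\nu\ge1$, we have $s\to\infty$, and therefore $\nu\to\infty$. Below, $\theta$ is small and all constants are independent of it. By the choice of $s$,
\begin{equation}\label{touch}
\Lambda(s+\sigma)\le\Lambda(s)+\frac\nu p\big(e^{p\sigma}-1\big),\qquad\forall\sigma\in\R .
\end{equation}
Define
\[
v_n=e^{ns-\Lambda(s)}\psi_n,\qquad v(x,t)=\sum_{n\ge1}v_n(x)e^{-\jj n\omega t}.
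\]
Then $v\in C^\infty(\T,H^2)$, $\supp v(t)\subset\overline\Omega$, $\norm v=1$, and $\sum n\norm{v_n}^2=\nu$. By \eqref{touch}, $\sum(n-\nu)^2\norm{v_n}^2=\Lambda''(s)/2\le p\nu/2$; that is,
\begin{equation}\label{variance}
\norm{(\jj\p_t-\nu\omega)v}\le C\nu^{1/2}.
\end{equation}
Fix $\sigma>0$ with $e^{p\sigma}-1\le5p\sigma/4$. Then \eqref{touch} gives $\sum e^{2\sigma n}\norm{v_n}^2\le e^{5\sigma\nu/2}$. Since $n^2\le Ce^{2\sigma n-3\sigma\nu}$ for $n>2\nu$, we get
\begin{equation}\label{tail}
\sum_{n>2\nu}n^2\norm{v_n}^2\le Ce^{-c\nu}.
\end{equation}

Let $\eta^s(t)=\eta(t+\jj s/\omega)$. Then $A^{-1}\eta^s\to\eta_Ne^{-\jj N\omega t}$ in $C^2(\T)$; in particular, $|\eta^s|\asymp A$. By \eqref{system},
\begin{equation}\label{v-eq}
(H+\eta^sW)v=\lambda v+\jj\p_tv+g ,
\end{equation}
where $g$ comes from discarding the modes $n\le0$. It is supported in $\overline\Omega$, contains only harmonics with $|n|\le N$, and satisfies $\norm g\le Ce^{Ns-\Lambda(s)}$. Taking $\sigma=-s$ in \eqref{touch} gives $\Lambda(s)\ge\Lambda(0)+\nu/(2p)$. Together with $\Lambda(s)/s\to\infty$, this shows that $\norm g\le Ce^{-c\nu}$. By Parseval's identity and \eqref{tail}, for any function $m=m(x)$ bounded on $\Omega$,
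\begin{equation}\label{rhs}
\norm{m(\lambda v+\jj\p_tv+g)}\le C\nu\norm{mv}+Ce^{-c\nu}\sup_\Omega|m| .
\end{equation}

\medskip\noindent\emph{Step 2: the amplitude is large.}
We claim that
\begin{equation}\label{A-large}
A\ge c\nu^2 .
\end{equation}
Otherwise, $A=o(\nu^2)$ along a subsequence. Since $v$ vanishes outside $\Omega$, we may replace $W$ in \eqref{v-eq} by $\widetilde W=w\,\mu(\max(\rho,0))$, which is Lipschitz on bounded sets. Let $\phi$ be the weight from the proof of Theorem~\ref{thm-reg}, and let $\tau=\beta\nu$ with a fixed $\beta>0$. The potential $q=\eta^s(t)\widetilde W$ has $W^{1,\infty}$ norm $o(\tau^2)$, so Lemma~\ref{lem-carleman} applies for each $t$. Integrating in $t$ and using \eqref{rhs}, we obtain
\[
\tau^{3/2}\norm{e^{\tau\phi}v}\le C\nu\norm{e^{\tau\phi}v}+C\exp\big(\beta\nu\sup\nolimits_\Omega\phi-c\nu\big).
\]
The first term on the right is absorbed by the left-hand side. For small $\beta$, the second one tends to zero. This contradicts $\norm v=1$ and proves \eqref{A-large}.

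\medskip\noindent\emph{Step 3: the kinetic energy is $O(\nu)$.}
We first remove the times when $\eta^s$ is almost real. Let $\zeta=A^{-1}\Im\eta^s$. This function is bounded in $C^2(\T)$, and $\zeta^2+(\zeta')^2\ge c$. By \eqref{variance}, $\int_\T\big|\p_t\norm{v(t)}^2\big|\,dt\le C\nu^{1/2}$. Lemma~\ref{lem-layer}, with $F=\zeta$ and $X=\zeta'$, shows that for a small fixed $\delta_0>0$ the set $G=\{t\in\T:|\zeta(t)|>\delta_0\nu^{-1/2}\}$ satisfies
\begin{equation}\label{half}
\int_G\norm{v(t)}^2\,dt\ge\frac12 .
\end{equation}
Pair \eqref{v-eq} with $v(t)$ in $L^2(\R^d)$. Since $H$ is symmetric and $W$ is real, the imaginary part gives
\[
A|\zeta(t)|\,|\langle v(t),Wv(t)\rangle|\le\norm{v(t)}\,\norm{(\jj\p_t-\nu\omega)v(t)+g(t)} .
\]
By \eqref{variance} and the definition of $G$, it follows that $A\int_G|\langle v,Wv\rangle|\,dt\le C\nu$. Now take the real part and use $\langle v,Hv\rangle\ge\frac12\norm{\nabla v(t)}^2-C\norm{v(t)}^2$. The result is
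\begin{equation}\label{kinetic}
\int_G\norm{\nabla v(t)}^2\,dt\le C\nu .
\end{equation}
Let $m_G(x)=\int_G|v(x,t)|^2\,dt$. By \eqref{half} and \eqref{kinetic},
\[
\frac12\le\int m_G\le1,\qquad\int|\nabla m_G|\le C\nu^{1/2}.
\]

\medskip\noindent\emph{Step 4: concentration near the boundary.}
Let $\vartheta=w(w^2+\nu^{-1})^{-1/2}$. Then $|\vartheta|\le1$, $|\nabla\vartheta|\le C\nu^{1/2}$, and $\vartheta W\ge0$. Pair \eqref{v-eq} with $\vartheta v(t)$, isolate the term containing $W$, take absolute values, and integrate over $G$. By \eqref{rhs} and \eqref{kinetic},
\begin{equation}\label{potential}
A\int\vartheta W\,m_G\,dx\le C\nu .
\end{equation}
Let $0<\delta<1$ and $M>0$ be constants to be chosen. Set
\[
\kappa=\delta\nu^{-1/2},\qquad
\ell=\sup\big(\{0\}\cup\{r>0:\ A\mu(r)\le M\nu^{3/2}\}\big).
\]
By \eqref{A-large} and the properties of $\mu$, we have $\ell\to0$. Consider the following three subsets of $\Omega$:
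\[
\{|w|\le\kappa\},\qquad\{|\rho-\ell|\le2\kappa\},\qquad\{|w|>\kappa,\ \rho>\ell\}.
\]
Since the zeros of $w$ are simple, a partition of unity gives a smooth field $X$ with $w^2+X\cdot\nabla w\ge c$ on $\overline\Omega$. Also, $(\rho-\ell)^2+|\nabla\rho|^2\ge c$ on $\overline\Omega$ for small $\ell$. By Lemma~\ref{lem-layer}, the integral of $m_G$ over the first two sets is at most $C\delta$. On the third set, $A\vartheta W\ge M\delta^2\nu/2$, so by \eqref{potential} the integral of $m_G$ there is at most $C/(M\delta^2)$. Fix $\delta$ small and then $M$ large, so that these contributions add up to at most $1/4$. We conclude that
\begin{equation}\label{concentration}
\int_\T\int_{\rho<\ell-2\kappa}|v|^2\,dx\,dt\ge\frac14 .
\end{equation}
In particular, $\ell>2\kappa$.

\medskip\noindent\emph{Step 5: this concentration is impossible.}
Let $\xi$ be a smooth function of $\rho$ with values in $[0,1]$, equal to $1$ for $\rho\le\ell-\kappa$ and to $0$ for $\rho\ge\ell$, whose derivatives of order $k$ are $O(\nu^{k/2})$. By the monotonicity of $\mu$,
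\begin{equation}\label{layer-potential}
|\eta^sW|\le C\nu^{3/2}\qquad\text{on }\{\rho<\ell\}.
\end{equation}
For $m=\p_j\xi$, the identity $\langle mv,H(mv)\rangle=\Re\langle m^2v,Hv\rangle+\norm{v\nabla m}^2$, together with \eqref{v-eq}, \eqref{rhs}, and \eqref{layer-potential}, gives $\norm{\nabla(mv)}^2\le C\nu^{5/2}$. Hence
\[
\norm{[\Delta,\xi]v}=\norm{2\operatorname{div}(v\nabla\xi)-v\Delta\xi}\le C\nu^2 .
\]
This commutator is supported in $\{\rho\ge\ell-\kappa\}$.

Fix a bounded neighborhood $\mathcal O$ of $\p\Omega$ with $\nabla\rho\ne0$ on $\overline{\mathcal O}$. It contains $\supp(\xi v(t))$ once $\ell$ is small. Apply Lemma~\ref{lem-carleman} to $\xi v(t)$, with $q=0$, $\tau=\beta\nu$, and $\phi=\Phi(\rho)$, where $\Phi(r)=e^{-\gamma r}$. Since $\phi\le1$ in $\Omega$, we obtain from \eqref{v-eq}, \eqref{rhs}, and \eqref{layer-potential} that
\[
\tau^{3/2}\norm{e^{\tau\phi}\xi v}\le C\nu^{3/2}\norm{e^{\tau\phi}\xi v}+Ce^{\tau-c\nu}+C\nu^2e^{\tau\Phi(\ell-\kappa)},
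\]
with constants independent of $\beta$. This time we fix $\beta$ large, so that the first term on the right is absorbed. By \eqref{concentration}, $\norm{e^{\tau\phi}\xi v}\ge\frac12e^{\tau\Phi(\ell-2\kappa)}$. Moreover, $1-\Phi(\ell-2\kappa)\le\gamma\ell$ and $\Phi(\ell-2\kappa)-\Phi(\ell-\kappa)\ge c\nu^{-1/2}$. Therefore,
\[
1\le Ce^{(\beta\gamma\ell-c)\nu}+C\nu^2e^{-c\sqrt\nu}.
\]
Since $\ell\to0$ and $\nu\to\infty$, the right-hand side tends to zero. This contradiction completes the proof.
\end{proof}

\subsection{Complete ionization}

The passage from the absence of bound states to ionization follows the usual route through the Floquet operator and the Fredholm alternative \cite{Yajima,CCL,CLT}. We include it since the corresponding statement in \cite{CLT} assumes spherical symmetry.

\begin{theorem}\label{thm-ion}
Under Assumptions~\ref{ass-domain} and~\ref{ass-zeros}, equation \eqref{eq} exhibits complete ionization.
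\end{theorem}

\begin{proof}
Let $B$ be any ball centered at the origin which contains the supports of $V$ and $W$. In $L^2(\R^d\times\T)$, consider the self-adjoint operators $\mathcal K_0=-\jj\p_t+H_0$ and $\mathcal K=\mathcal K_0+\mathcal V$, where $\mathcal V=V+\eta W$. The set $\mathcal N=\mathcal E+\omega\Z$ is closed and countable. By (A), the operator
\[
\mathcal R(z)=1_B(\mathcal K_0-z)^{-1}1_B=\bigoplus_{n\in\Z}1_B(H_0-z-n\omega)^{-1}1_B
\]
is compact and extends norm-continuously from $\Im z>0$ to $\R\setminus\mathcal N$.

We claim that $1+\mathcal V\mathcal R(\lambda)$ is invertible for $\lambda\in\R\setminus\mathcal N$. Let $g$ be in its kernel, and let $\psi_n=(H_0-\lambda-n\omega-\jj0)^{-1}g_n$. Since $g=-\mathcal V\mathcal R(\lambda)g$ and $\mathcal V$ is real, $\sum_n\Im\langle g_n,\psi_n\rangle=0$. All terms in this sum have the same sign, so they vanish. By (B), $\psi_n$ is supported in $\overline B$ when $\lambda+n\omega>0$. For the other $n$, we have $\norm{\psi_n}\le C\norm{g_n}$. Thus $(\psi_n)$ solves \eqref{system}, and Theorem~\ref{thm-main} gives $g=0$. The claim follows from the Fredholm alternative.

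Let $I\subset\R\setminus\mathcal N$ be compact. By the claim, $1_B(\mathcal K-z)^{-1}1_B=\mathcal R(z)(1+\mathcal V\mathcal R(z))^{-1}$ is bounded for $\Re z\in I$, $0<\Im z<1$. Its norm is $\omega$-periodic in $z$, so the same is true for $\Re z\in I+\omega\Z$. By Kato's theory of smooth operators \cite[Theorems XIII.25 and XIII.30]{RS},
\begin{equation}\label{smooth}
\int_\R\norm{1_Be^{-\jj\sigma\mathcal K}\Psi}^2\,d\sigma<\infty
\end{equation}
whenever $\Psi$ has spectral support in $I+\omega\Z$.

Let $U(t,t')$ be the propagator of \eqref{eq}; then $(e^{-\jj\sigma\mathcal K}\Psi)(t+\sigma)=U(t+\sigma,t)\Psi(t)$. By Theorem~\ref{thm-main}, $U(T,0)$ has no eigenvalues. Hence the initial data whose spectral support with respect to $U(T,0)$ avoids the closed countable set $e^{-\jj T\mathcal N}$ are dense in $L^2$. By unitarity, it is enough to consider solutions $\psi$ with such data. For them, \eqref{smooth} applies to $\Psi=\psi|_{[0,T)}$ and gives
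\begin{equation}\label{integrable}
\int_\R\norm{1_B\psi(t)}^2\,dt<\infty .
\end{equation}

Let $P_M$ be the spectral projection of $H_0$ onto $(M,\infty)$. By (A), Kato's theory for $H_0$, and Duhamel's formula,
\[
\sup_{t\in\R}\norm{P_M\psi(t)}\le\norm{P_M\psi(0)}+CM^{-1/4}\norm{\mathcal V\psi}_{L^2(\R^d\times\R)}\to0,\qquad M\to\infty .
\]
For each $M$, the function $(1-P_M)\psi(t)$ is Lipschitz in $t$. So $\psi:\R\to L^2$ is uniformly continuous, and \eqref{integrable} implies that $\norm{1_B\psi(t)}\to0$ as $t\to\pm\infty$.
\end{proof}

\appendix

\section{Floquet bound states under a monochromatic forcing}\label{sect-example}

We now show that one double zero of $W$ can prevent ionization.

\begin{theorem}\label{thm-example}
Let $d=3$, let $V$ be radial, and assume that $H$ has a negative eigenvalue (for example, $Z>0$ and $V=0$). For each $\omega>0$ there is $C$ with the following property. For all sufficiently small $\eps>0$, there are a ball $\Omega=\{|x|<L\}$, $L\le C$, and a radial function $W\in C^1(\overline\Omega)$, extended by zero, such that
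\[
C^{-1}|x|^2\le W(x)\le C|x|^2,\qquad\forall x\in\Omega,
\]
and such that \eqref{eq} with $\eta(t)=2\eps\cos\omega t$ has a Floquet bound state.
\end{theorem}

We will make all $\psi_n$ with $n\ge1$ vanish outside $\Omega$. To meet these infinitely many conditions at once, we represent the $\psi_n$ as moments of one kernel, modeled on the transformation kernel of Gelfand and Levitan \cite{GL}.

\medskip\noindent\emph{Change of variables.}
Let $r=|x|$. Let $\lambda_0$ be the lowest eigenvalue of $H$, and let $a_0>0$ be the ground state with $a_0(0)=1$. By Sturm's theorem, the regular radial solution at the energy $\lambda_0+\omega/2$ has a first zero $L_0$, which is simple. Let $\lambda\in\R$ and a real measurable function $q$ satisfy
\begin{equation}\label{q-lambda}
|\lambda-\lambda_0|\le\sqrt\eps,\qquad|q(r)|\le\eps r^2,\quad0\le r\le L_0+1 .
\end{equation}
On this interval, let $a$ and $b$ be the regular radial solutions of
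\[
(H-\lambda-q)a=0,\qquad(H-\lambda-q-\omega/2)b=0,\qquad a(0)=b(0)=1 .
\]
They are given by Volterra equations. For small $\eps$, they are uniformly Lipschitz, $a\ge c>0$, and $b$ has a simple first zero $L$ close to $L_0$. Define
\[
f=b/a,\qquad W=(f')^2\ \text{ for }r\le L,\qquad W=0\ \text{ for }r>L .
\]
Since $(r^2a^2f')'=-\frac\omega2r^2a^2f$, we have $-f'\asymp r$ on $(0,L]$, and $f''$ is bounded and continuous there. So $W$ has the regularity and the size required in the theorem. We use $y=f(r)\in[0,1]$ as a coordinate in $\Omega$. The center is $y=1$, the boundary is $y=0$, and $W\asymp1-y$. Set
\[
h(y)=\frac{\omega}{2W},\qquad Q(y)=\frac qW;\qquad\text{then}\quad0<h\le\frac C{1-y},\qquad|Q|\le C\eps .
\]
For a function $u(y)$, one computes $(H-\lambda)(au)=a\big(qu-Wu''+\frac\omega2yu'\big)$. Thus, with $\psi_n=\eps^nau_n(y)$, system \eqref{system} in $\Omega\setminus\{0\}$ becomes
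\begin{equation}\label{u-system}
\mathcal M_nu_n=u_{n-1}+Qu_n+\eps^2u_{n+1},\qquad\mathcal M_nu:=u''-h(yu'-2nu).
\end{equation}
For $n\ge0$, let $e_n(y)=y^{2n}/(2n)!$, and let $e_{-1}=0$. Then $\mathcal M_ne_n=e_{n-1}$. So the functions $e_n$ solve \eqref{u-system} when $Q=0$ and $\eps=0$, and for $n\ge1$ they have zero Cauchy data on $\p\Omega$. This is the solution which we perturb.

For a kernel $K$ on the triangle $0\le s\le y\le1$, set
\[
U_n(y)=e_n(y)+\int_0^ye_n(s)K(y,s)\,ds\quad(n\ge0),\qquad U_{-1}(y)=-K_s(y,0),
\]
\[
\mathcal LK=K_{yy}-K_{ss}-h(yK_y+sK_s+K),\qquad
\mathcal IK=y-s+\int_s^y(s'-s)K(y,s')\,ds' .
\]
If $K$ is smooth, integration by parts with $e_n''=e_{n-1}$ and $se_n'=2ne_n$ gives, for $n\ge0$,
\begin{equation}\label{moments}
\mathcal M_nU_n=U_{n-1}+2e_n(y)\frac d{dy}K(y,y)+\int_0^ye_n\,\mathcal LK\,ds,
\qquad
U_{n+1}=\int_0^ye_n\,\mathcal IK\,ds .
\end{equation}
Consequently, the $U_n$ satisfy \eqref{u-system} for all $n\ge0$ provided that
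\begin{equation}\label{K-eq}
\mathcal LK=QK+\eps^2\,\mathcal IK,\qquad2\frac d{dy}K(y,y)=Q .
\end{equation}
We will solve this wave equation starting from $y=1$. The coefficient $h$ is singular there, but it acts as a damping.

\begin{lemma}\label{lem-wave}
Let $0\le h(y)\le C_1/(1-y)$, and let $F$ be bounded and measurable on $\{|s|<y<1\}$. Then $\mathcal LJ=F$ has a unique Lipschitz weak solution such that $J(1,\cdot)=0$ and $\nabla J=O(1-y)$. It satisfies $|\nabla J|\le C(1-y)\norm F_\infty$, where $C$ depends only on $C_1$. If $F$ is even in $s$, then so is $J$.
\end{lemma}

\begin{proof}
We first prove the bound for any solution in this class. Let $t=1-y$, and let $Y(t)$ be the essential supremum of $|\nabla J|/(1-y')$ over the points $(y',s)$ with $1-y'\le t$. Then $|J|\le t^2Y(t)$, so that
\[
|hJ+F|\le\Gamma(t):=\norm F_\infty+C_1tY(t).
\]
Let $P_\pm=J_y\pm J_s$ and $p_\pm=(y\pm s)P_\pm$. The equation takes the form
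\begin{equation}\label{characteristics}
(\p_y\mp\p_s)P_\pm=\tfrac12h(p_++p_-)+hJ+F .
\end{equation}
Along almost every characteristic $y\pm s=\mathrm{const}$, it follows that
\[
\frac d{dt}|p_\pm|\le\frac{y\pm s}2\,h\,\big(|p_\mp|-|p_\pm|\big)+2\Gamma(t).
\]
Fix $\delta>0$. The functions $\alpha_\pm=\big(|p_\pm|-\delta-2\int_0^t\Gamma\big)_+$ vanish for small $t$, and $d\alpha_\pm/dt\le h\alpha_\mp$ along the characteristics. Since $h$ is bounded away from $t=0$, Gronwall's lemma gives $\alpha_\pm=0$. Letting $\delta\to0$, we get $|p_\pm|\le2t\Gamma(t)$.

The right-hand side of \eqref{characteristics} is therefore bounded by $C\Gamma(t)$. Integrating it, we get $Y(t)\le C\norm F_\infty+CtY(t)$. This proves the bound for $t\le t_0(C_1)$. For $t\ge t_0$ the coefficient $h$ is bounded, and the bound follows from \eqref{characteristics} and Gronwall's lemma.

The bound implies uniqueness, and uniqueness implies evenness. If $h$ is replaced by $\min(h,j)$, a solution exists by iteration of d'Alembert's formula. The bound is uniform in $j$, so a subsequence of these solutions converges to the required one.
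\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-example}]
Let $\mathcal S$ be the set of triples $(q,\lambda,K)$, where $q$ and $\lambda$ satisfy \eqref{q-lambda} and $K$ is a real function on $0\le s\le y\le1$ with $\norm K_{W^{1,\infty}}\le\eps$. With the weak-$*$ topology for $q$ and the uniform topology for $K$, this set is convex, compact, and metrizable. We will define a map of $\mathcal S$ into itself. A triple determines $a$, $f$, $L$, $W$, $h$, $Q$, and $U_n$, $n\ge0$, as above. For $n\ge1$, we set
\begin{equation}\label{psi-positive}
\psi_n=\eps^naU_n\ \text{ in }\Omega,\qquad\psi_n=0\ \text{ outside }\Omega .
\end{equation}

\medskip\noindent\emph{The modes $n\le0$.}
Given $\psi_1$, we look for $\hat\lambda\in\R$ and real radial $(\psi_n)_{n\le0}$ such that
\begin{equation}\label{closed}
(H-\hat\lambda-n\omega)\psi_n=-\eps W(\psi_{n-1}+\psi_{n+1})\quad(n\le0),
\qquad
\psi_0(0)+\frac\eps2\psi_{-1}(0)=1 .
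\end{equation}
We use the norm $\big(\sum_{n\le0}(\norm{\psi_n}_{H^2}^2+n^2\norm{\psi_n}^2)\big)^{1/2}$, and regard $\eps W\in L^2$, $\eps W\psi_1\in L^2$, and $\eps$ as parameters; recall that $H^2(\R^3)\subset L^\infty$. When the parameters vanish, there is the solution $\hat\lambda=\lambda_0$, $\psi_n=\delta_{n0}a_0$. The linearization at this solution is invertible, since $\lambda_0$ is the simple isolated bottom of the spectrum of $H$ and $a_0(0)\ne0$. By the implicit function theorem, \eqref{closed} has a solution within $O(\eps)$ of this one, which depends continuously on the parameters.

For $n\le0$, let $u_n=\eps^{-n}\psi_n/a$ in $\Omega$. Then $u_0=O(1)$ and $u_{-1},u_{-2}=O(\eps^2)$. In the identity
\[
r^{-2}\p_r\big(r^2a^2\p_ru_{-1}\big)=\eps\big(a\Delta\psi_{-1}-\psi_{-1}\Delta a\big),
\]
the Coulomb terms cancel, and the right-hand side is $O(\eps^2)$. So $\p_ru_{-1}=O(\eps^2r)$; that is, $du_{-1}/dy=O(\eps^2)$.

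\medskip\noindent\emph{The map.}
For $0\le s\le y$, let
\[
F=QK+\eps^2\,\mathcal IK+s\big(u_{-2}+Qu_{-1}+\eps^2u_0\big).
\]
Then $F=O(\eps^2)$. Extend $F$ evenly in $s$, and let $J$ be the solution from Lemma~\ref{lem-wave}. Define
\[
\hat K=J-s\,u_{-1}(y),\qquad
\hat q=2W\frac d{dy}\hat K(y,y)\ \text{ for }r<L,\qquad\hat q=0\ \text{ for }r>L .
\]
We have $\norm{\hat K}_{W^{1,\infty}}\le C\eps^2$, $|\hat q|\le C\eps^2r^2$, and $|\hat\lambda-\lambda_0|\le C\eps$. So, for small $\eps$, the map $(q,\lambda,K)\mapsto(\hat q,\hat\lambda,\hat K)$ takes $\mathcal S$ into itself.

To check continuity, take a convergent sequence in $\mathcal S$. By the Volterra equations, $a$ and $b$ converge uniformly, and in $C^1$ away from $r=0$. Hence $L$ converges, $W$ and $W\psi_1$ converge in $L^2$, and the inverse function $r(y)$ converges in $C^1_{\mathrm{loc}}(0,1)$. It follows that $\hat\lambda$ converges, that $u_0,u_{-1},u_{-2}$ converge uniformly, that $h$ converges locally uniformly, and that $Q$ and $F$ converge weakly-$*$. The functions $J$ are uniformly Lipschitz, and each of their limit points solves the limiting problem. By the uniqueness in Lemma~\ref{lem-wave}, $J$ converges uniformly. So $\hat K$ converges uniformly, and $\hat q$, which equals $2f'\,\p_r[\hat K(f,f)]$ for $r<L$, converges weakly-$*$. By the Schauder--Tychonoff theorem, the map has a fixed point.

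\medskip\noindent\emph{The bound state.}
At the fixed point, $\hat\lambda=\lambda$. So \eqref{closed} shows that the $u_n$ satisfy \eqref{u-system} for $n\le0$, with $u_1=U_1$. In particular,
\[
\mathcal L(s\,u_{-1})=s\,\mathcal M_{-1}u_{-1}=s\big(u_{-2}+Qu_{-1}+\eps^2u_0\big).
\]
Therefore, $K=J-su_{-1}$ satisfies \eqref{K-eq}.

The identities \eqref{moments} hold for this $K$ in the sense of distributions on $(0,1)$, with $U_{-1}=u_{-1}$. Indeed, $u_{-1}\in W^{2,\infty}_{\mathrm{loc}}(0,1)$, and the terms containing $h$ involve only first derivatives. For the second-order part, note that $J_{yy}-J_{ss}$ is bounded and even in $s$. Approximating it boundedly and almost everywhere by smooth even functions, we obtain by d'Alembert's formula smooth even functions which converge to $J$ uniformly, and we pass to the limit. Thus the $U_n$ satisfy \eqref{u-system} for all $n\ge0$.

Both $U_0$ and $u_0$ solve the equation with $n=0$, with the same neighbors $u_{-1}$ and $U_1$. So $a(U_0-u_0)$ is a bounded radial solution of $(H-\lambda)u=0$ in $\Omega\setminus\{0\}$. It vanishes at the origin, because the normalization in \eqref{closed} gives
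\[
U_0(1)=1-\tfrac12u_{-1}(1)=1-\tfrac\eps2\psi_{-1}(0)=u_0(1).
\]
Hence $U_0=u_0$.

Finally, for $n\ge1$ we have $|U_n(y)|\le2y^{2n}/(2n)!$, and $U_n\in W^{2,\infty}$ near $y=0$ by its equation. So the functions \eqref{psi-positive} have zero Cauchy data on $\p\Omega$, and their norms are square summable. They are bounded near the origin, which is therefore a removable singularity of their equations, and they belong to $H^2(\R^3)$. Together with \eqref{closed}, they form a solution of \eqref{system} with $\psi_0\ne0$.
\end{proof}

\begin{example}
For the hydrogen atom with $Z=2$ and $V=0$, one has $\lambda_0=-1$ and $a_0=e^{-r}$. Take $\omega=3/2$, so that one photon suffices to reach the continuum. In the limit $\eps\to0$, the function $b$ is the $2s$ state $(1-r/2)e^{-r/2}$. The non-ionizing profiles then converge in $L^2$ to the function equal to $r^2e^r/16$ for $r<2$ and to zero for $r>2$.
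\end{example}

\begin{remark}
The profile in Theorem~\ref{thm-example} depends on $\eps$ and has a jump at $\p\Omega$. Our construction leaves open whether ionization can fail for a nonzero profile in $C^\infty_{\mathrm{comp}}(\R^3)$.
\end{remark}

\end{document}
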